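\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\V{{\mathcal V}}
\def\g{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\bL{{\mathbf L}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Commensurators of hyperbolic manifolds from sparse coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodman, Heard and Hodgson showed that two non-arithmetic cusped hyperbolic manifolds are commensurable exactly when some of their canonical decompositions lift to isometric tilings of $\H^n$. We show that an exponentially small part of the tilings already decides the question. Take any tilings or horoball packings lifted from two finite volume hyperbolic $n$-orbifolds, closed or cusped, arithmetic or not. There is $\epsilon>0$ such that, in every relative position which is not a commensurability, they share only $O(e^{(n-1-\epsilon)R})$ vertices within distance $R$ of the origin. In particular the commensurator can be read off from a single, arbitrary packing. The exponent $n-1$ is sharp.

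In dimension at least $3$, cusps need only agree approximately for commensurability to be detected, and for closed manifolds the vertices can be replaced by axes of closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\H^n/\Gamma$ and $M'=\H^n/\Gamma'$ be hyperbolic orbifolds of finite volume, with $n\ge2$. For an isometry $g$ of $\H^n$ put
$$H_g=\Gamma\cap g\Gamma'g^{-1}.$$
We call $g$ a {\em commensurability} if $H_g$ has finite index in $\Gamma$, and hence also in $g\Gamma'g^{-1}$. The orbifolds are {\em commensurable} if such a $g$ exists. When $\Gamma'=\Gamma$ the commensurabilities form a group, the {\em commensurator} $\Comm(\Gamma)$. By a theorem of Margulis \cite{Marg}, it contains $\Gamma$ with finite index if $\Gamma$ is non-arithmetic, and is not discrete otherwise.

Goodman, Heard and Hodgson \cite[Theorems 2.4 and 2.6]{GHH} described these objects geometrically for cusped manifolds. Each choice of cusp neighbourhoods gives a horoball packing and a canonical tiling of $\H^n$. Two manifolds cover a common orbifold if and only if some choices give isometric tilings, and in the non-arithmetic case the commensurator is the largest of the symmetry groups of the tilings. This criterion needs cusps, it characterizes commensurability only for non-arithmetic manifolds, and it requires a search for the right cusp neighbourhoods. It also asks for the tilings to agree everywhere.

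This paper gives a criterion with none of these restrictions. Fix {\em any} cusp neighbourhoods. About $e^{(n-1)R}$ horoballs of each packing come within distance $R$ of the origin. Move one packing by $g$, and count the points at infinity at which both packings have such a horoball. If $g$ is a commensurability the count has order $e^{(n-1)R}$. We prove that otherwise it is at most
$$Ce^{(n-1-\epsilon)R},$$
where $C$ and $\epsilon>0$ do not depend on $g$. The same bound holds for common vertices, or common tiles, of arbitrary lifted tilings, and so applies to closed manifolds as well.

Section 2 states this criterion and deduces a description of the commensurator in terms of one packing. It also states two further forms for $n\ge3$: one in which cusps need only agree to within $e^{-(1+\eta)R}$, and one for the axes of a closed manifold. An example shows that $n-1$ cannot be replaced by a smaller threshold, even one depending on $M$. Section 3 proves the main ingredient, a uniform bound on the growth of the groups $H_g$. Sections 4 and 5 pass from these groups to exact and to approximate coincidences of vertices, and Section 6 treats axes.

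Several other criteria are known. It follows from Schwartz \cite{Sch} that, for $n\ge3$, an isometry carrying the horospheres of one packing to within a bounded distance of those of the other is a commensurability. Ratner's theorems show that $\Gamma g\Gamma'$ is dense in a union of components of $\Isom(\H^n)$ when $g$ is not a commensurability; see \cite[Section 5]{Bog} for a recent criterion based on this. Density gives no rate, however, and polynomial rates such as those of \cite{LM} concern particular groups of low dimension. In the other direction, the pseudomodular surfaces of Long and Reid \cite{LR2} show that for $n=2$ the set of cusps alone does not determine the commensurability class.

The earlier result closest to ours is due to Solan \cite{Sol}. He proved that in a non-arithmetic lattice of $\mathrm{SL}_2(\C)$, the stabilizer of a plane either is a lattice in that plane or has critical exponent at most $1-\epsilon$, uniformly over all planes, and he gave examples with $\epsilon$ small. Theorem \ref{gap} is an analogue for intersections of two lattices in any dimension, and its case $n=2$ is close to his setting. The plan of combining a limit measure, Ratner's theorem and a Galois conjugate of $\Gamma$ comes from Bader, Fisher, Miller and Stover \cite{BFMS} and from Margulis and Mohammadi \cite{MM}. Using Liouville's inequality to turn approximate relations into exact ones, as we do in Sections 5 and 6, is a familiar device from closing lemmas such as that in \cite{LM}.

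Two limitations should be mentioned. Our constants come from a compactness argument and are not effective, so we obtain a criterion and not a new algorithm. Also, we count axes according to their lengths in both manifolds. We do not settle whether lattices with the same axes are commensurable when nothing is assumed about lengths; see \cite{LR1} for the arithmetic case.

\section{The Commensurability Criterion}\label{criterion}

We use the following notation throughout. Put $m=n-1$. Let $o$ be the centre of the ball model, and write $|g|=d(o,go)$. The letter $C$ denotes positive constants which may change from line to line. They may depend on the lattices and on the vertex sets defined below, but never on $R$, and they depend on $g$ only when written $C_g$.

A {\em vertex set} $\V$ for $\Gamma$ is a non-empty union of finitely many $\Gamma$-orbits, each consisting of points of $\H^n$ or of parabolic fixed points of $\Gamma$. To the ideal vertices $\xi$ we attach disjoint horoballs $B(\xi)$, chosen equivariantly but otherwise arbitrarily. For a finite vertex we put $B(\xi)=\partial B(\xi)=\{\xi\}$. The {\em depth} of $\xi$ is $d(o,B(\xi))$. When a vertex set is moved by an isometry, its horoballs move with it.

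\begin{lemma}\label{counts}
Let $x\in\H^n$ and $T\ge0$.
\begin{enumerate}
\item At most $Ce^{mT}$ vertices satisfy $d(x,B(\xi))\le T$.
\item At most $C(1+T)e^{(m-1)T}$ of these lie in the closure of any one hyperplane.
\item Every point of $\partial B(\xi)$ is within $C$ of $\Gamma o$.
\item If $\xi$ is ideal and has depth $t$, then at most $Ce^{m(R-t)/2}$ points of $\Gamma o$ lie within $R$ of $o$ and within a fixed distance of $\partial B(\xi)$. Here $C$ depends on that distance.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite vertices are uniformly separated, and each horoball in (1) contains a unit ball within $T+2$ of $x$. So (1) follows by comparing volumes. For (2), do the same inside the hyperplane after projecting $x$ to it; the projection does not increase distances and maps $B(\xi)$ into itself. Part (3) holds because a cusp group acts cocompactly on its horosphere. For (4), the part of $\partial B(\xi)$ within $R+C$ of $o$ lies in a Euclidean ball of radius $Ce^{(R-t)/2}$.
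\end{proof}

Let $\V$ and $\V'$ be vertex sets for $\Gamma$ and $\Gamma'$. Define $N_g(R)$ to be the number of points of $\V\cap g\V'$ which have depth at most $R$ both as vertices of $\V$ and as vertices of $g\V'$. The horoballs at a common vertex need not be equal.

\begin{theorem}\label{main}
Let $n\ge2$. There are $\epsilon>0$ and $C$ such that the following hold for every isometry $g$.
\begin{enumerate}
\item If $g$ is not a commensurability, then $N_g(R)\le Ce^{(m-\epsilon)R}$ for all $R\ge0$.
\item If $g$ is a commensurability and $\V\cap g\V'\neq\emptyset$, then $N_g(R)\ge C_g^{-1}e^{mR}$ for all large $R$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{exact}.

\begin{proof}[Proof of (2)]
Let $\xi$ be a common vertex. Its $H_g$-orbit consists of common vertices, whose two depths differ by a bounded amount. Since $H_g$ is a lattice, each of its orbits in $\H^n$ has at least $C_g^{-1}e^{mR}$ points within $R$ of $o$, for $R$ large (see \cite{Rob}). This settles the case of a finite vertex.

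If $\xi$ is ideal, each point $ho$ with $h\in H_g$ is at a fixed distance from $\partial B(h\xi)$. By parts (1) and (4) of Lemma \ref{counts}, horoballs of depth at most $R-A$ account for at most $C_ge^{mR-mA/2}$ of the points within $R$ of $o$. This is less than half of them if $A$ is a large constant. Each remaining horoball accounts for boundedly many, and has depth at most $R+C_g$ if it accounts for any.
\end{proof}

Commensurable lattices have the same parabolic fixed points. So two cusped orbifolds are commensurable if and only if, for any one choice of cusp neighbourhoods, $N_g(R)=e^{(m-o(1))R}$ for some $g$. The same is true of closed orbifolds with $\V=\Gamma o$ and $\V'=\Gamma'p$, for some $p$. For the commensurator we obtain the following.

\begin{theorem}\label{commensurator}
Let $M=\H^n/\Gamma$ be cusped, and let $\V=\V'$ be its set of parabolic fixed points, with any choice of cusp neighbourhoods. Then there is $\epsilon>0$ such that
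$$\Comm(\Gamma)=\Big\{g\ \Big|\ \limsup_{R\to\infty}\frac{\log N_g(R)}{R}>m-\epsilon\Big\}.$$
If $M$ is non-arithmetic, there is also $R_0$ such that, for each single radius $R\ge R_0$,
$$\Comm(\Gamma)=\{g\mid N_g(R)>e^{(m-\epsilon)R}\}.$$
\end{theorem}

\begin{proof}
Take $\epsilon$ smaller than the constant in Theorem \ref{main}. The first formula is then immediate. For the second, note that $N_g$ depends only on the coset $g\Gamma$, and that $\Comm(\Gamma)/\Gamma$ is finite. So the lower bound in Theorem \ref{main} is uniform in $g$, as is the upper bound.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} also counts tiles. Let $\mathcal T$ and $\mathcal T'$ be lifted from finite decompositions of $M$ and $M'$ into convex polyhedra, compact or ideal. For each isometry type of tile choose a centre, that is, an interior point fixed by its finite symmetry group. The centres form vertex sets, and a common tile gives a common centre. So $g$ is a commensurability as soon as $\mathcal T$ and $g\mathcal T'$ share more than $Ce^{(m-\epsilon)R}$ tiles centred within $R$ of $o$, for one value of $R$. The criterion of \cite{GHH} has the hypothesis $\mathcal T=g\mathcal T'$.
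\end{remark}

In dimension at least $3$, exact coincidences are not needed to decide commensurability. Let $\V$ and $\V'$ consist of parabolic fixed points. For $\eta>0$, let $N^\eta_g(R)$ be the number of pairs $(\xi,\xi')\in\V\times g\V'$ of vertices of depth at most $R$ whose Euclidean distance in the ball model satisfies
$$|\xi-\xi'|\le e^{-(1+\eta)R}.$$
For comparison, there are about $e^{mR}$ vertices of this depth on the sphere $S^m$, so $e^{-R}$ is their natural spacing.

\begin{theorem}\label{approx}
Let $M$ and $M'$ be incommensurable cusped orbifolds of dimension $n\ge3$. For each $\eta>0$ there are $\epsilon>0$ and $C$ such that $N_g^\eta(R)\le Ce^{(m-\epsilon)R}$ for all $g$ and all $R\ge0$.
\end{theorem}

A closed manifold has no preferred vertex set, but its closed geodesics can take the place of cusps. Let $A_g(R)$ be the number of geodesics which meet the unit ball about $o$ and are the axis both of an element of $\Gamma$ and of an element of $g\Gamma'g^{-1}$, each loxodromic with translation length at most $R$.

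\begin{theorem}\label{axes}
Let $M$ and $M'$ be closed orbifolds of dimension $n\ge3$. There is $\epsilon>0$ such that $A_g(R)\le C_ge^{(m-\epsilon)R}$ whenever $g$ is not a commensurability. If $g$ is a commensurability, then $A_g(R)\ge C_g^{-1}e^{mR}$ for all large $R$.
\end{theorem}

Thus the first formula of Theorem \ref{commensurator} holds for closed orbifolds of dimension at least $3$, with $A_g$ in place of $N_g$.

\subsection{Example: hybrids with many common vertices}
We show that for each $n\ge3$ there is a manifold $M$, closed or cusped as we please, for which the constant $\epsilon$ of Theorem \ref{main} becomes arbitrarily small as $M'$ varies.

Gromov and Piatetski-Shapiro \cite{GPS} construct incommensurable arithmetic manifolds $M$ and $W$ containing isometric copies of a connected, embedded, two-sided, totally geodesic hypersurface $\Sigma$. One can take all three closed, or all three cusped. They also prove that a finite volume manifold glued along copies of $\Sigma$ from pieces of both commensurability classes is non-arithmetic.

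The subgroup $\pi_1\Sigma$ is separable in $\Gamma$ \cite{Ber}. So $M$ has covers of arbitrarily large degree to which $\Sigma$ lifts homeomorphically. Cut such a cover along this lift and keep a component $Y_k$ of largest volume. Then $\partial Y_k$ consists of one or two copies of $\Sigma$, and $\mathrm{Vol}(Y_k)\to\infty$. Glue copies of $Y_k$ to copies of a component of $W$ cut along $\Sigma$, to get a connected manifold $M'_k=\H^n/\Gamma'_k$ without boundary. It is non-arithmetic, hence not commensurable with $M$. We may position it so that $J_k=\pi_1Y_k$ lies in $\Gamma\cap\Gamma_k'$.

Now $Y_k$ embeds in $\H^n/J_k$. The function $\min(1,d(\cdot,\partial Y_k))$ on $Y_k$, extended by zero, has bounded energy, while its $L^2$ norm tends to infinity. So the bottom $\lambda_0$ of the spectrum of $\H^n/J_k$ tends to $0$. By \cite{Su}, when $\lambda_0<m^2/4$ the critical exponent $\delta_k$ of $J_k$ is the larger root of $\delta(m-\delta)=\lambda_0$. Hence $\delta_k\to m$.

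In the closed case the vertex sets $\Gamma o$ and $\Gamma_k'o$ share $J_ko$, which has growth rate $\delta_k$. In the cusped case the two packings share the $J_k$-orbit of a parabolic fixed point of $\pi_1\Sigma$. If this orbit has growth rate $\delta'$, then Lemma \ref{counts}(4) gives $\delta_k\le\max(\delta',m/2)$. So $\delta'\ge\delta_k$ for large $k$.

\section{Intersections of lattices}\label{intersections}

Let $G=\Isom^+(\H^n)$, with Lie algebra $\g$. A group of isometries is {\em Zariski dense} if its Zariski closure in $\mathrm O(n,1)$ contains $G$. Call a subgroup $H$ of $\Gamma$ {\em small} if either it is not Zariski dense, or it lies in $H_g$ for some $g$ which is not a commensurability.

\begin{theorem}\label{gap}
There are $0<s<m$ and $C$ such that
$$\#\{h\in H\mid d(x,hy)\le R\}\le Ce^{sR}$$
for every small subgroup $H$, all $x,y\in\Gamma o$ and all $R\ge0$.
\end{theorem}

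\subsection{Reduction to the spectrum}
We derive the theorem from the following statement.

\begin{proposition}\label{spectrum}
Let $\Gamma$ and $\Gamma'$ be torsion-free lattices in $G$. The bottom of the spectrum of $\H^n/H$ is bounded away from zero as $H$ ranges over the small subgroups of $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gap}]
Choose torsion-free subgroups of finite index in $\Gamma\cap G$ and $\Gamma'\cap G$. Every small $H$ contains, with bounded index, a group which is small for this new pair. The count for $H$ is a sum of boundedly many counts for that group. So we may assume that $H$ is as in the proposition, and that balls of a fixed radius $r_0\le 1$ about $x$ and $y$ embed in $\H^n/H$.

Choose $s\in(m/2,m)$ such that the spectrum of $\H^n/H$ always lies in $[s(m-s),\infty)$. Averaging over spheres of radius $t$ is a function of the Laplacian, namely the spherical function, whose modulus on this interval is at most $Ce^{-(m-s)t}$. So integration over balls of radius $R+2$ is an operator of norm at most $Ce^{sR}$ on $L^2(\H^n/H)$. Its matrix coefficient for the indicator functions of the two embedded balls is at least the required count times $\mathrm{Vol}(B_{r_0})^2$.
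\end{proof}

For the rest of this section $\Gamma$ and $\Gamma'$ are torsion-free lattices in $G$.

\subsection{Galois conjugates}
Write $\Gr(V)$ for the compact space of proper non-zero subspaces of a vector space $V$ over a local field. The first lemma is a standard consequence of Furstenberg's lemma.

\begin{lemma}\label{furst}
Let $F$ be a local field of characteristic zero, and let $\bL$ be a connected adjoint $F$-simple group with Lie algebra $V$. An unbounded Zariski dense subgroup $\Delta$ of $\bL(F)$ preserves no non-zero finite measure on $\Gr(V)$.
\end{lemma}

\begin{proof}
Otherwise we get an invariant measure carried by a Grassmannian in some $\mathbb P(\Lambda^dV)$. Among the projective subspaces of positive measure, consider those of least dimension, and among them those of greatest measure. These are finite in number. So one of them, $\mathbb P(W)$, is preserved by a finite index subgroup of $\Delta$, and hence by $\bL$.

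Proper subspaces of $\mathbb P(W)$ have measure zero. Furstenberg's lemma \cite[Section 3.2]{Zi} says that the stabilizer in $\mathrm{PGL}(W)$ of such a measure is compact. So $\bL\to\mathrm{PGL}(W)$ is not an embedding, and by simplicity it is trivial. Then $\bL$ fixes a point of the Grassmannian, which is a proper ideal of $V$. This is impossible.
\end{proof}

Write $\g=\g_\Q\otimes E$, where $E=\R$ and $\g_\Q=\mathfrak{so}(n,1;\Q)$ if $n\ne3$, while $E=\C$ and $\g_\Q=\mathfrak{sl}_2(\Q)$ if $n=3$. From now on $\bL$ is the adjoint group of $\g_\Q$, which is absolutely simple. We regard $\Ad g$ as a matrix over $E$ in a basis of $\g_\Q$. Let $K\subset E$ be the finitely generated field generated by the entries of $\Ad\Gamma$ and $\Ad\Gamma'$. Given an embedding $\sigma$ of $K$ in a local field $F$, put $V=\g_\Q\otimes F$, $L=\bL(F)$, and
$$\rho(g)=\sigma(\Ad g)\in L$$
for those $g\in G$ such that $\Ad g$ has entries in $K$. By Borel's density theorem, $\rho(\Gamma)$ is Zariski dense in $\bL$.

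We use two known facts. The first is the trace criterion for arithmeticity (see \cite{Ta}, \cite[Theorem 8.3.2]{MR}, \cite[Section 12.2]{DM}). Let $k$ be the field generated by the traces $\tr\Ad\gamma$, $\gamma\in\Gamma$. Then $\Gamma$ is arithmetic provided that these traces are algebraic integers, and that they have bounded image under each embedding $k\to\C$ other than the inclusion and its complex conjugate. The second is Benoist's theorem \cite{Be}: the Jordan projections of the elements of a Zariski dense subgroup of a connected semisimple real linear group generate a dense subgroup of the Cartan subspace.

\begin{lemma}\label{place}
If $\Gamma$ is non-arithmetic, we can choose $\sigma$ so that $\rho(\Gamma)$ is unbounded and, for some $A$, the ratio $\|\rho(\gamma_1)\|/\|\rho(\gamma_2)\|$ is unbounded over the pairs in $\Gamma$ with $\big||\gamma_1|-|\gamma_2|\big|\le A$.
\end{lemma}

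\begin{proof}
Suppose some trace $t$ is not an algebraic integer. Then $\Q(t)$ embeds in a $p$-adic field with $|t|>1$. Since $\Q_p$ has infinite transcendence degree, this extends to an embedding $\sigma$ of $K$ in a $p$-adic field. If all traces are algebraic integers, the criterion gives $\sigma:K\to\C$ under which they are unbounded, and which restricts on $k$ to neither the inclusion nor its conjugate. In both cases $\rho(\Gamma)$ is unbounded.

Suppose the ratio is bounded for every $A$. Fix a loxodromic $\gamma_0\in\Gamma$, and compare each $\gamma$ with a power $\gamma_0^j$ such that $|\gamma_0^j|=|\gamma|+O(1)$. As $\rho(\gamma_0)$ is semisimple, we find that $\log\|\rho(\gamma)\|=\lambda|\gamma|+O(1)$ for a constant $\lambda$. Unboundedness gives $\lambda>0$. Applying this to powers of $\gamma$ gives
\begin{equation}\label{jordan}
\log r(\rho(\gamma))=\lambda\,\ell(\gamma)\qquad(\gamma\in\Gamma),
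\end{equation}
where $r$ is the spectral radius and $\ell$ the translation length. If $F$ is $p$-adic, the left side lies in a discrete subgroup of $\R$. This contradicts Benoist's theorem for $G$.

So $F=\C$. Let $\fl\subset V$ be the Lie algebra of the real Zariski closure of $\rho(\Gamma)$. Both $\fl+i\fl$ and $\fl\cap i\fl$ are ideals of $V$. Hence $\fl$ is either $V$ or a real form of $V$, and in particular is simple. The real Zariski closure of the group $\{(\Ad\gamma,\rho(\gamma))\}$ has a Lie algebra which projects onto both $\g$ and $\fl$. It is not $\g\oplus\fl$, by Benoist's theorem, since \eqref{jordan} is a non-trivial linear relation on Jordan projections. So it is the graph of an isomorphism $\g\to\fl$, which intertwines $\Ad\gamma$ and $\rho(\gamma)$.

If $n\neq3$, then $\fl$ is a real form and $\sigma$ fixes every trace. If $n=3$, then $\fl=V$ and the isomorphism is linear or antilinear, so $\sigma$ fixes every trace or conjugates every trace. Both contradict the choice of $\sigma$.
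\end{proof}

\begin{lemma}\label{nomap}
For $\sigma$ as in Lemma \ref{place}, there is no measurable map $\psi$ from $G$ to the probability measures on $L$ such that
$$\psi(\gamma y\gamma'^{-1})=\rho(\gamma)\,\psi(y)\,\rho(\gamma')^{-1}$$
for all $\gamma\in\Gamma$, $\gamma'\in\Gamma'$ and almost all $y$.
\end{lemma}

\begin{proof}
Suppose $\psi$ exists, and normalize Haar measure so that $G/\Gamma'$ has volume $1$. For $a,y\in G$ consider the law of $XY^{-1}$, where $X$ and $Y$ are independent with laws $\psi(ay)$ and $\psi(y)$. This depends only on $a$ and $y\Gamma'$. Let $\theta_a$ be its average over $G/\Gamma'$, a probability measure on $L$ defined for every $a\in G$. Then
$$\theta_{\gamma a}=\rho(\gamma)\theta_a,\qquad\theta_{a\gamma}=\theta_a\rho(\gamma)\qquad(\gamma\in\Gamma),$$
the second by the substitution $y\mapsto\gamma^{-1}y$.

Fix $A$ and let $Q=\{a\in G\mid |a|\le A\}$. Choose a compact subset $D$ of a fundamental domain for $G/\Gamma'$, of measure greater than $9/10$. Then choose a compact $L_0\subset L$ with $\int_{QD}\psi(y)(L\setminus L_0)\,dy<1/10$. The compact set $L_1=L_0L_0^{-1}$ satisfies $\theta_a(L_1)>7/10$ for all $a\in Q$.

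If $\big||\gamma_1|-|\gamma_2|\big|\le A$, the Cartan decomposition gives $a,b\in Q$ with $\gamma_1a=b\gamma_2$. The measure $\rho(\gamma_1)\theta_a=\theta_b\rho(\gamma_2)$ gives mass more than $1/2$ to both $\rho(\gamma_1)L_1$ and $L_1\rho(\gamma_2)$. So these sets meet, and $\|\rho(\gamma_1)\|/\|\rho(\gamma_2)\|$ is bounded in terms of $A$. This contradicts Lemma \ref{place}.
\end{proof}

\subsection{The limit measure}

\begin{proof}[Proof of Proposition \ref{spectrum}]
Suppose there are small subgroups $H_j$ and smooth compactly supported functions $f_j$ on $\H^n/H_j$ with $\|f_j\|_2=1$ and $\|\nabla f_j\|_2\to0$. Lift $f_j$ to the frame bundle $H_j\backslash G$, and let $\mu_j$ be the probability measure with density $f_j^2$. Integrating along geodesics shows that right translation by $a\in G$ changes $f_j$ by at most $|a|\,\|\nabla f_j\|_2$ in $L^2$. So the $\mu_j$ are asymptotically $G$-invariant in total variation. Hence any weak limit of their images under equivariant maps to a locally compact $G$-space is $G$-invariant. We pass to subsequences freely.

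\smallskip
{\em Step 1: the $H_j$ are Zariski dense.}
If $H_j$ is not, it preserves some $U_j\in\Gr(\g)$, with $\g$ regarded as a real vector space. Indeed, take the Lie algebra of its Zariski closure, or any line if $H_j$ is trivial. If this happens for infinitely many $j$, the maps $H_jx\mapsto\Ad(x)^{-1}U_j$ give in the limit a $G$-invariant probability measure on $\Gr(\g)$. This contradicts Lemma \ref{furst}.

So $H_j$ is Zariski dense and lies in $H_{g_j}$, where $g_j$ is not a commensurability. After conjugating $\Gamma'$ by a reflection if necessary, we have $g_j\in G$. Two arithmetic lattices with Zariski dense intersection are commensurable \cite[1.6]{GPS}, so one of our lattices is non-arithmetic. Replacing $H_j$ by $g_j^{-1}H_jg_j$ exchanges their roles, so we may assume that it is $\Gamma$. Choose $\sigma$ as in Lemma \ref{place}.

The matrix $\Ad g_j$ solves the equations $\Ad(h)X=X\Ad(g_j^{-1}hg_j)$, $h\in H_j$, which are linear over $K$. By Schur's lemma the solution space has dimension one. So $\Ad g_j=cX$ with $X$ defined over $K$. Since $\Ad g_j$ preserves brackets, $c\in K$. Thus $\rho(g_j)$ is defined.

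\smallskip
{\em Step 2: no mass escapes.}
Let $G$ act diagonally on the right of $\Omega=\Gamma\backslash G\times\Gamma'\backslash G$. Let $\nu_j$ be the image of $\mu_j$ under $H_jx\mapsto(\Gamma x,\Gamma'g_j^{-1}x)$. The first marginal of $\nu_j$ has density $F_j$, obtained by summing $f_j^2$ over the fibres of $\H^n/H_j\to M$. By the Cauchy--Schwarz inequality, $\|\nabla\sqrt{F_j}\|_2\le\|\nabla f_j\|_2$. Zero is a simple isolated point of the spectrum of $M$, so $F_j$ tends to a constant in $L^1$. The same applies to $M'$. Hence the $\nu_j$ are tight, and converge to a $G$-invariant probability measure $\nu$.

\smallskip
{\em Step 3: $\nu$ is the product of the Haar measures.}
The orbit of $(\Gamma x,\Gamma'x')$ has finite volume exactly when $xx'^{-1}$ is a commensurability. There are countably many such orbits, since a commensurability is determined by the isomorphism it induces between finitely generated subgroups of finite index. Let $O$ be one of them. It is a closed submanifold, because it projects to $\Gamma\backslash G$ as a finite covering. Each $\nu_j$ is carried by an orbit of infinite volume, so $\nu_j(O)=0$.

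The map $(z,X)\mapsto z\cdot(1,\exp X)$ identifies the normal bundle of $O$ with $O\times\g$, where $a\in G$ acts on $\g$ by $\Ad(a)^{-1}$. Blow up $\Omega$ along $O$. This gives a $G$-space mapping properly to $\Omega$, in which $O$ is replaced by $O\times\mathbb P_\R(\g)$. The $\nu_j$ lift uniquely, and the lifts converge to an invariant measure projecting to $\nu$. Restricting it to $O\times\mathbb P_\R(\g)$ and projecting, we get an invariant measure of mass $\nu(O)$ on $\mathbb P_\R(\g)$. So $\nu(O)=0$ by Lemma \ref{furst}.

By Ratner's theorem \cite{Rat}, each ergodic $G$-invariant probability measure on $\Omega$ is the invariant measure on an orbit of a closed subgroup of $G\times G$ containing the diagonal. As $G$ is simple with trivial centre, that subgroup is the diagonal or all of $G\times G$. We have shown that components of the first kind have total mass zero.

\smallskip
{\em Step 4: the contradiction.}
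Let $\overline L$ be the closure of $L$ in $\mathbb P(\End V)$. The points of $\overline L\setminus L$ are represented by non-zero singular maps. Let $\widehat\Omega$ be the quotient of $G\times G\times\overline L$ by the action
$$(\gamma,\gamma')\cdot(x,x',X)=(\gamma x,\gamma'x',\rho(\gamma)X\rho(\gamma')^{-1})$$
of $\Gamma\times\Gamma'$. It is a bundle over $\Omega$ with compact fibre, and $G$ acts on the right of the first two coordinates. The maps $H_jx\mapsto[x,g_j^{-1}x,\rho(g_j)]$ are well defined and equivariant. So the images of the $\mu_j$ converge to a $G$-invariant probability measure $\widehat\nu$ which projects to $\nu$.

Restrict $\widehat\nu$ to the set where $X$ is singular, and push it forward by $[x,x',X]\mapsto[x,\operatorname{im}X]$. We get a finite $G$-invariant measure on $\Gamma\backslash(G\times\Gr(V))$. Its lift to $G\times\Gr(V)$ is the product of Haar measure and a finite $\rho(\Gamma)$-invariant measure on $\Gr(V)$. This vanishes by Lemma \ref{furst}. So $X\in L$ almost everywhere.

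Finally, lift $\widehat\nu$ to $G\times G\times L$ and disintegrate it over $G\times G$, on which it induces Haar measure by Step 3. By $G$-invariance the conditional measure at $(x,x')$ has the form $\psi(xx'^{-1})$. Invariance under $\Gamma\times\Gamma'$ says that $\psi$ is a map of the kind excluded by Lemma \ref{nomap}.
\end{proof}

\section{Counting coincidences I}\label{exact}

Common vertices do not form a group, so Theorem \ref{gap} does not count them directly. The idea is that most common vertices have enough others nearby to determine the local relative position of the two lattices.

We identify points of the closed ball with lines in Minkowski space $\R^{n,1}$, whose inner product we write as $\ast$. Points are {\em independent} if these lines are linearly independent. A set without $n+1$ independent points lies in the closure of a hyperplane.

\begin{lemma}\label{rigid}
An isometry which fixes $n+1$ independent points of the closed ball is the identity.
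\end{lemma}

\begin{proof}
It multiplies representing vectors $v_0,\ldots,v_n$ by positive numbers $\lambda_i$. For $i\ne j$ we have $v_i\ast v_j\neq0$, so $\lambda_i\lambda_j=1$. As $n+1\ge3$, every $\lambda_i$ equals $1$.
\end{proof}

Fix $g$ and $1\le T\le R$. Let $P$ be a set of pairs $(\xi,\xi')\in\V\times g\V'$ of vertices of depth at most $R$. Assume that in each pair either $\xi=\xi'$, or both vertices are ideal and $|\xi-\xi'|\le e^{-R}$. For a constant $C_0$, a {\em frame} consists of $\gamma\in\Gamma$, $\gamma'\in\Gamma'$ and pairs $(\xi_i,\xi_i')\in P$, $0\le i\le n$, such that:
\begin{itemize}
\item $\xi_0,\ldots,\xi_n$ are independent;
\item $|\gamma|\le R+C_0$ and $|\gamma^{-1}g\gamma'|\le2T+C_0$;
\item the vertices $\zeta_i=\gamma^{-1}\xi_i\in\V$ and $\zeta_i'=(g\gamma')^{-1}\xi_i'\in\V'$ have depth at most $2T+C_0$.
\end{itemize}
The {\em type} of the frame is the list $(\zeta_i,\zeta_i')_{0\le i\le n}$.

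\begin{lemma}\label{frames}
Let $Q$ be the greatest number of elements $\gamma$ occurring in frames of one type. For a suitable $C_0$, independent of $g$, $P$, $T$ and $R$,
$$\#P\le CTe^{mR-T}+Ce^{(4n+6)mT}Q.$$
\end{lemma}

\begin{proof}
Since the horoballs of a packing are disjoint, its ideal vertices of depth at most $R$ are at least $C^{-1}e^{-R}$ apart. So each vertex belongs to at most $C$ pairs. Put $r=R-T$. By Lemma \ref{counts}(1), at most $Ce^{mr}$ pairs contain a vertex of depth at most $r$. Discard them.

Cover the sphere of radius $r$ about $o$ by at most $Ce^{mr}$ unit balls. Assign each remaining pair to a ball containing the point where the geodesic from $o$ to $\xi$ crosses the sphere. Call the set of pairs assigned to one ball a {\em cluster}, and let $x$ be the centre of that ball. The geodesic from $o$ to $\xi'$ crosses the sphere within $C$ of $x$. So the two geodesics reach $\partial B(\xi)$ and $\partial B(\xi')$ within $T+C$ of $x$.

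Consider the clusters whose vertices $\xi$ lie in the closure of a hyperplane. By Lemma \ref{counts}(2) they contain at most $Ce^{mr}Te^{(m-1)T}=CTe^{mR-T}$ pairs in all.

Every other cluster contains pairs $(\xi_i,\xi_i')$ with $\xi_0,\ldots,\xi_n$ independent. By Lemma \ref{counts}(3), choose $\gamma$ and $\gamma'$ so that $\gamma o$ and $g\gamma'o$ are within $C$ of the points where the geodesics from $o$ reach $\partial B(\xi_0)$ and $\partial B(\xi_0')$. This gives a frame if $C_0$ is large enough. Moreover $d(\gamma o,B(\xi))\le2T+C$ for every pair in the cluster, so each $\gamma$ accounts for at most $Ce^{2mT}$ pairs. There are at most $Ce^{4(n+1)mT}$ types, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $P$ consist of the pairs $(\xi,\xi)$ counted by $N_g(R)$. In a frame, $\gamma^{-1}g\gamma'$ maps $\zeta_i'$ to $\zeta_i$ for each $i$. By Lemma \ref{rigid}, two frames of the same type therefore satisfy $\gamma_1^{-1}g\gamma_1'=\gamma_2^{-1}g\gamma_2'$. This gives
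$$\gamma_2\gamma_1^{-1}=g\gamma_2'\gamma_1'^{-1}g^{-1}\in H_g.$$
So the elements $\gamma$ occurring with a given type lie in one coset $H_g\gamma_1$, and $Q\le Ce^{sR}$ by Theorem \ref{gap}.

Take $T=\tau R$ with $\tau=(m-s)/((4n+6)m+1)$. For $R\ge1/\tau$, Lemma \ref{frames} gives $N_g(R)\le CRe^{(m-\tau)R}$. Smaller $R$ are covered by Lemma \ref{counts}(1). So any $\epsilon<\tau$ will do.
\end{proof}

\section{Counting coincidences II}\label{approximate}

From now on $n\ge3$. By rigidity, $\Gamma$ and $\Gamma'$ can be conjugated to have entries in a real number field $K$, as subgroups of $\mathrm O(n,1)$ (see \cite[Theorem 7.67]{Rag} and \cite{GR}). We assume that this has been done. Conjugating $\Gamma'$ only changes $g$. Conjugating $\Gamma$ amounts to moving $o$, which alters depths by a bounded amount and distances on $S^m$ by a bounded factor. In Theorem \ref{approx} this is absorbed by halving $\eta$.

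Say that a matrix of algebraic numbers has {\em height at most $t$} if its entries have a common denominator at most $e^t$, and all their Galois conjugates have modulus at most $e^t$. Heights add under products, up to a constant. Taking norms gives {\em Liouville's inequality}: a non-zero number of degree at most $d$ and height at most $t$ has modulus at least $e^{-2dt}$. The letter $\kappa$ denotes constants, changing from line to line, which depend only on the lattices and their vertex sets.

\begin{lemma}\label{heights}
Each $\gamma\in\Gamma$ has height at most $\kappa(|\gamma|+1)$. Each ideal vertex of depth at most $t$ is represented by a vector over $K$ of height at most $\kappa(t+1)$. The same holds for $\Gamma'$.
\end{lemma}

\begin{proof}
Choose horoballs at all the parabolic fixed points, at mutual distance at least $1$ and not containing $o$. Cut the segment from $o$ to $\gamma o$ where it enters or leaves a horoball, and cut the parts outside the horoballs into pieces of length at most $1$. We need at most $C(|\gamma|+1)$ cut points, and each is within $C$ of $\Gamma o$.

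Hence $\gamma$ is a product of at most $C(|\gamma|+1)$ factors, with total displacement at most $C(|\gamma|+1)$. Each factor lies in a fixed finite set, or in one of finitely many groups $\Z^m$ of unipotent translations. The entries of such a translation $p$ are quadratic polynomials over $K$ in its integer coordinates, which are $O(e^{|p|/2})$. So $p$ has height at most $|p|+C$. This proves the first claim.

For the second, the fixed line of a unipotent element of $\Gamma$ is defined over $K$. By Lemma \ref{counts}(3), a vertex of depth at most $t$ is the image of one of finitely many such lines under an element with $|\gamma|\le t+C$.
\end{proof}

For $z\in S^m$ write $\hat z=(z,1)\in\R^{n,1}$. Recall that an isometry $y$ has norm $e^{|y|}$ as a matrix, and is $e^{|y|}$-Lipschitz on $S^m$.

\begin{proof}[Proof of Theorem \ref{approx}]
Let $P$ consist of the pairs counted by $N_g^\eta(R)$. Let $T=\tau R$ and $U=\tau_1R$, where $0<\tau\le\tau_1<1$ will be chosen below. We may assume that $R$ is large. Fix a type $(\zeta_i,\zeta_i')$, and let $S$ be the set of elements $\gamma$ occurring in frames of this type. For each $\gamma\in S$ choose such a frame, and put $w_\gamma=\gamma^{-1}g\gamma'$.

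\smallskip
{\em Step 1: the $w_\gamma$ are close together.}
Since $|\gamma|\le R+C$, we have $|w_\gamma\zeta_i'-\zeta_i|\le Ce^{-\eta R}$. For $\beta,\gamma\in S$, the isometry $y=w_\beta w_\gamma^{-1}$ has $|y|\le4T+C$, and so it moves each $\zeta_i$ by at most $Ce^{4T-\eta R}$. Therefore
$$y\hat\zeta_i=\lambda_i\hat\zeta_i+O(e^{\kappa T-\eta R}),\qquad0<\lambda_i\le Ce^{4T}.$$
By Lemma \ref{heights} and Liouville's inequality, the numbers $\hat\zeta_i\ast\hat\zeta_j$ for $i\ne j$, and $\det(\hat\zeta_0,\ldots,\hat\zeta_n)$, have modulus at least $e^{-\kappa T}$. We take $\tau_1$ small enough that the error terms below tend to zero. As in Lemma \ref{rigid}, the products $\lambda_i\lambda_j$ for $i\neq j$, and then the $\lambda_i$ themselves, are $1+O(e^{\kappa T-\eta R})$. By Cramer's rule $\|y-1\|\le Ce^{\kappa T-\eta R}$. Hence
\begin{equation}\label{close}
\|w_\beta-w_\gamma\|\le Ce^{\kappa U-\eta R}.
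\end{equation}

\smallskip
{\em Step 2: if $x\in\Gamma o$ and $t\le3U$, at most $Ce^{st}$ elements $\gamma\in S$ have $d(x,\gamma o)\le t$.}
Let $\gamma_1,\gamma_2,\ldots$ be these elements, and write $w_j=w_{\gamma_j}$. Put $a_j=\gamma_1^{-1}\gamma_j\in\Gamma$ and $a_j'=\gamma_1'^{-1}\gamma_j'\in\Gamma'$. Then $a_jw_j=w_1a_j'$, so $|a_j|$ and $|a_j'|$ are at most $10U+C$. By \eqref{close}, the matrix $w_1$ solves the linear system
$$a_jX=Xa_j'\qquad(j=1,2,\ldots)$$
up to an error $Ce^{\kappa U-\eta R}$. The coefficients have height at most $\kappa U$.

If the system had no non-zero solution, some $(n+1)^2$ of its scalar equations would have non-zero determinant, of modulus at least $e^{-\kappa U}$. Cramer's rule would then give $\|w_1\|\le Ce^{\kappa U-\eta R}$. We now fix $\tau_1$ with $\kappa\tau_1<\eta/2$, for the largest $\kappa$ used so far. This makes the last inequality impossible, since $\|w_1\|\ge1$. So there is a real solution $X\neq0$.

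We claim that the group $H$ generated by the $a_j$ is small. We may suppose that it is Zariski dense, so that it acts absolutely irreducibly on $\R^{n+1}$. The image of $X$ is $H$-invariant, so $X$ is invertible. The image of the Minkowski form under $X$ is also $H$-invariant, so it is a multiple of the Minkowski form. The multiple is positive, by signature. Thus some scalar multiple of $X$ is an isometry $g_0$, and $H\subset H_{g_0}$. As $M$ and $M'$ are incommensurable, the claim follows. Every $\gamma_j$ lies in $\gamma_1H$, so Theorem \ref{gap} gives the required bound.

\smallskip
{\em Step 3: counting $S$.}
Put $r=R-U$ and $D=(m-s)U/2m$. At most $Ce^{mr}$ elements of $S$ have $|\gamma|\le r$. For the others, $\gamma o$ is within $U+C$ of a point of a maximal $1$-separated subset $Z$ of the sphere of radius $r$. This subset has at most $Ce^{mr}$ points.

The part of $M$ at distance more than $D-1$ from the image of $o$ has volume at most $Ce^{-mD}$. Also, for any $z\in\H^n$ at most $Ce^{mr}$ elements of $\Gamma$ move $z$ to within $r+1$ of $o$, by Lemma \ref{counts}(1) applied to $\Gamma o$. Comparing volumes, at most $Ce^{m(r-D)}$ points of $Z$ are further than $D$ from $\Gamma o$. Each of these accounts for at most $Ce^{mU}$ elements of $S$. By Step 2, each other point of $Z$ accounts for at most $Ce^{s(U+D)}$. Hence
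$$\#S\le Ce^{mr}+Ce^{mR-mD}+Ce^{mr+s(U+D)}\le Ce^{mR-(m-s)U/2}.$$

This bounds $Q$ in Lemma \ref{frames}. Choosing $\tau$ with $(4n+6)m\tau<(m-s)\tau_1/4$ completes the proof.
\end{proof}

\section{Closed geodesics}

\begin{proof}[Proof of Theorem \ref{axes}]
Suppose first that $g$ is a commensurability, and pass to a torsion-free subgroup of finite index in $H_g$. In the quotient manifold, the primitive closed geodesics of length at most $R$ have total length of order $e^{mR}$, and they equidistribute (see \cite{Rob}). So their lifts have total length at least $C_g^{-1}e^{mR}$ in the unit ball about $o$. Each lift contributes at most $2$, which gives the lower bound.

Now suppose that $g$ is not a commensurability, and put $\Lambda=g\Gamma'g^{-1}$. As in Section \ref{approximate}, we assume that $\Gamma$ and $\Gamma'$ have entries in $K$. This replaces the unit ball by another fixed ball, which affects only the constants below.

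\smallskip
{\em Step 1: $g$ is algebraic.}
If all common axes lie in a hyperplane, the corresponding points $\gamma o$ lie within $C$ of it. Then $A_g(R)\le C(1+R)e^{(m-1)R}$ by comparing volumes, and we are done. Otherwise there are $n+1$ independent endpoints of common axes. They give equations $gv_i'=\lambda_iv_i$, where $v_i$ and $v_i'$ are null eigenvectors for simple eigenvalues of elements of $\Gamma$ and $\Gamma'$. Each of these vectors can be chosen over an extension of $K$ of degree at most $n+1$. Since $\lambda_i\lambda_j=(v_i'\ast v_j')/(v_i\ast v_j)$ for $i\ne j$, the entries of $g$ lie in a number field whose degree is bounded independently of $g$.

\smallskip
{\em Step 2: cutting the axes.}
Let $T=\tau R$ and $r=R-T$, with $\tau$ small. Orient each axis counted by $A_g(R)$. Choose $\gamma\in\Gamma$ and $\gamma'\in\Lambda$ which translate along it in the positive direction, by at most $R$. The axes for which either translation length is at most $r$ number at most $Ce^{mr}$; discard them.

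On each remaining axis, go forward a distance $r$ from the point nearest $o$, arriving at $x$. By cocompactness there are $a\in\Gamma$ and $a'\in\Lambda$ with $ao$ and $a'o$ within $C$ of $x$. Write
$$\gamma=ab,\qquad\gamma'=a'b'.$$
Then $\big||a|-r\big|\le C$, and $|b|,|b'|\le T+C$. There are at most $Ce^{mr}$ possibilities for $a$, and at most $C$ for $a'$ given $a$. The axis is determined by $a$ and $b$.

Let $z(a)$ be the endpoint of the ray from $o$ through $a^{-1}o$, and let $\zeta$ be the backward endpoint of the axis. The ray from $x$ to $\zeta$ passes near $o$. So $b\zeta=a^{-1}\zeta$ is within $Ce^{-r}$ of $z(a)$, and likewise $b'\zeta$ is within $Ce^{-r}$ of $z(a')$. It follows that $b'b^{-1}$ maps $z(a)$ to within $Ce^{2T-r}$ of $z(a')$. Suppose two axes have the same $a$ and $a'$, with remaining factors $b_1,b_1'$ and $b_2,b_2'$. Then
\begin{equation}\label{fix}
|uz(a)-z(a)|\le Ce^{4T-r},\qquad\text{where }u=b_2b_2'^{-1}b_1'b_1^{-1}.
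\end{equation}
At most $Ce^{4mT}$ isometries $u$ can arise in this way, and each has $|u|\le4T+C$. Call $a$ {\em bad} if \eqref{fix} holds for some such $u\ne1$, and {\em good} otherwise.

\smallskip
{\em Step 3: good elements.}
If $a$ is good, then $u=1$ for any two axes with the same $a$ and $a'$. That is, $b_2^{-1}b_1=b_2'^{-1}b_1'\in H_g$. So the factors $b$ lie in a single coset of $H_g$, and by Theorem \ref{gap} there are at most $Ce^{sT}$ of them. The good elements therefore account for at most $Ce^{mR-(m-s)T}$ axes.

\smallskip
{\em Step 4: bad elements.}
Fix $u\neq1$, and consider the vector of quadratic polynomials $p_u(z)=u\hat z\wedge\hat z$ on $S^m$. By Lemma \ref{rigid} it is non-zero at one of the independent points $\pm e_1,e_2,\ldots,e_n$. By Lemma \ref{heights} the height of $u$ is at most $\kappa T+C_g$, and by Step 1 its degree is bounded. So Liouville's inequality gives $\max|p_u|\ge C_g^{-1}e^{-\kappa T}$.

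The Remez inequality \cite{BG}, applied in stereographic coordinates, gives $\alpha>0$ with the following property. For a polynomial $p$ of degree at most $2$ which is not zero on $S^m$, the subset of $S^m$ where $|p|\le\delta\max_{S^m}|p|$ has measure at most $C\delta^\alpha$.

If \eqref{fix} holds, then $|p_u|\le Ce^{8T-r}$ on the ball of radius $e^{-r}$ about $z(a)$. As $a$ varies these balls have bounded overlap. So \eqref{fix} holds for at most $C_ge^{mr}e^{\alpha(\kappa T-r)}$ elements $a$. Summing over $u$, and allowing $Ce^{mT}$ choices of $b$, the bad elements account for at most $C_ge^{(m-\alpha)R+\kappa T}$ axes.

Choose $\tau$ with $\kappa\tau<\alpha/2$. This choice does not depend on $g$, and the theorem follows with $\epsilon=\min\{(m-s)\tau,\ \alpha/2,\ 1/2\}$.
\end{proof}

\end{document}
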